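# Dynamical geodesics have a linear trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dynamical Brownian last passage percolation, the critical time scale for a geodesic of length $n$ is $n^{-1/3}$. We show that over this time the geodesic visits only $O(n)$ unit cells in the bulk, the same order as at a single instant. The bound holds for the union of all geodesics between two regions of KPZ size, and with stretched exponential tails. This answers two questions of Bhatia, who proved the bound $n\exp(C(\log\log n)^2)$.

## 1 Introduction

Let $B=(B_j)_{j\in\mathbb Z}$ be independent two-sided standard Brownian motions. For integers $k<l$, a **path** from $(x,k)$ to $(y,l)$ is a nondecreasing function $\pi:\{k,\dots,l\}\to\mathbb R$ with $\pi(k)=x$ and $\pi(l)=y$. It runs along line $j$ from $\pi(j-1)$ to $\pi(j)$. Its weight and the last passage value are
$$
B(\pi)=\sum_{j=k+1}^{l}B_j(\pi(j))-B_j(\pi(j-1)),\qquad T(x,k;y,l)=\max_\pi B(\pi).
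$$
Maximizers are called **geodesics**. A **cell** is a set $[i,i+1)\times\{j\}$ with $i,j\in\mathbb Z$, and $\pi$ **visits** this cell if $[i,i+1)$ meets $[\pi(j-1),\pi(j)]$.

Now let the environment evolve. In the **resampling dynamics**, the Brownian increments on each cell are replaced by a fresh copy at rate one, independently for different cells. In the **Ornstein–Uhlenbeck dynamics**, $B^t$ is the continuous stationary Markov process for which $B^{t+h}$, given $B^t$, has the law of $e^{-h}B^t+\sqrt{1-e^{-2h}}B'$, with $B'$ an independent copy of $B$. All of our results hold for both. In its simplest form, our main theorem says that a moving geodesic covers little more ground than a frozen one.

**Theorem 1.1.** *Consider the cells on the lines $|j|\le n/2$ that are visited, at some time $t\in[0,n^{-1/3}]$, by a geodesic from $(-n,-n)$ to $(n,n)$. Their expected number is at most $Cn$.*

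The endpoints may also vary on the Kardar–Parisi–Zhang (KPZ) scale. For $D\ge2$, define
$$
\mathcal R_n^{\pm}=\big\{(x,k)\in\mathbb R\times\mathbb Z:\ (\tfrac12+\tfrac1D)n\le\pm k\le Dn,\ \ |x-k|\le Dn^{2/3}\big\}.
$$
The **hitset** $\mathcal H_n$ consists of the cells on the lines $|j|\le n/2$ that are visited, at some time in $[0,n^{-1/3}]$, by some geodesic from $\mathcal R_n^-$ to $\mathcal R_n^+$.

**Theorem 1.2 (Linear hitsets).** *There is an absolute constant $\gamma>0$ such that for each $D\ge 2$ there are $C,c>0$ with*
$$
\mathbb P(|\mathcal H_n|\ge\alpha n)\le Ce^{-c\alpha^\gamma}\qquad\text{for all }n\ge1,\ \alpha\ge1 .
$$
*In particular, $\mathbb E|\mathcal H_n|\le Cn$.*

**Remark 1.1.**

1. Bhatia (2026, Theorem 3) bounded the expected hitset by $n\exp(C(\log\log n)^2)$, with a superpolynomial tail bound at that threshold. His Question 27 asks whether the expectation is linear, and whether there is a stretched exponential tail on the linear scale. Both questions were open even for one pair of endpoints. Theorem 1.2 answers both.
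2. The order $n$ is optimal, since a path visits a cell on every line. Some restriction to the bulk is needed, since the endpoint regions contain order $n^{5/3}$ cells.
3. Our exponent $\gamma$ is very small, and we have not tried to optimize it.

Averaging over translations gives a dynamical midpoint estimate. Up to the critical time, it has the same order as the static one.

**Corollary 1.3.** *Fix $D\ge2$, and consider all geodesics from $(x,-n)$ to $(y,n)$ with $|x+n|,|y-n|\le Dn^{2/3}$. The probability that one of them visits $[0,1)\times\{0\}$ at some time in $[0,t]$ is at most $Cn^{-2/3}(1+tn^{1/3})$.*

The proof views the trace at every resolution. Let $N(r)$ count the intervals of length $r$ in which some geodesic changes lines, summed over all lines. Then $N(n^{2/3})$ is of order $n$, and we need the same for $N(1)$. We cannot afford to lose a constant factor at each scale. We show instead that with high probability,
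$$
N(r)\le\big(1+(r/n^{2/3})^{c}\big)N(2r).\tag{1.1}
$$
These factors have a bounded product. Moreover, only the ratio $n^{2/3}/r$ enters the probability estimates, so no power of $\log n$ appears.

The count grows from scale $2r$ to scale $r$ only when two adjacent intervals are both used. In a box much smaller than $n$, the dynamics barely changes passage values, and we compare all times and all endpoints with two stationary profiles at time zero. The joint law of these profiles follows from the invariance of last passage values under the Pitman transform. It separates the branching event into three independent events, where merely passing through an interval involves two. The third event supplies the gain in (1.1).

It remains to show that geodesics do not seek out the rare boxes where branching occurs. Here we use the anisotropy of KPZ scaling: over the height of $Q$ boxes, a geodesic can only choose among about $Q^{2/3}$ columns.

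Chaos in Gaussian optimization problems was studied by Chatterjee (2014). Ganguly and Hammond (2024) located the transition from stability to chaos for Brownian last passage percolation at time $n^{-1/3}$. The idea of reading a future geodesic as a near-maximizer at time zero comes from their work. Bhatia (2025) studied geodesic switches under the resampling dynamics, motivated by exceptional times with bigeodesics. The closest result to ours is that of Bhatia (2026) above.

In the static setting, Basu, Hoffman and Sly (2022) and Balázs, Busani and Seppäläinen (2020) bounded the probability that a geodesic between two windows meets a given point. Our comparison with two stationary profiles, one on each side of the point, follows the latter paper.

### 1.1 Outline of the text

Section 2 collects known results. Section 3 controls passage values along the dynamics, and Section 4 deduces that geodesics are regular at all times. Section 5 describes the stationary profiles, which are used in Section 6 to bound branching in one box. Section 7 proves (1.1), and Section 8 completes the proofs.

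## 2 Preliminaries

### 2.1 Ordering of paths

The weight of a path is a sum of functions of its single coordinates. Hence $B(\pi\wedge\pi')+B(\pi\vee\pi')=B(\pi)+B(\pi')$ for paths on the same levels. This gives two standard facts, neither of which needs uniqueness of geodesics.

**Lemma 2.1.** *Fix $k<l$ and write $T(x;y)=T(x,k;y,l)$.*

*(i) If $\pi,\pi'$ are geodesics and both endpoints of $\pi$ are weakly to the left of those of $\pi'$, then $\pi\wedge\pi'$ and $\pi\vee\pi'$ are geodesics.*

*(ii) If $x\le x'\le y\le y'$, then $T(x;y')-T(x;y)\le T(x';y')-T(x';y)$.*

### 2.2 Tail bounds

The first bound below is due to Ledoux and Rider (2010), combined with classical large deviation estimates. The second is Proposition 4.3 of Dauvergne and Virág (2021). They appear as Theorem 2.5 and Proposition 2.7 in Dauvergne, Ortmann and Virág (2022), and we have applied Brownian scaling.

**Theorem 2.2.** *There are $b,C,c>0$ such that for all $m\ge1$ and $x_0,a>0$, the following hold with probability at least $1-Ce^{-ca^{3/2}}$:*
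$$
|T(0,0;x_0,m)-2\sqrt{mx_0}|\le a\sqrt{x_0}\,m^{-1/6},
$$
$$
T(0,0;x,m)\le2\sqrt{mx}+\sqrt x\,m^{-1/6}\Big[a+b\log^{2/3}\big(1+m^{1/3}|\log(x/x_0)|\big)\Big]\quad\text{for all }x>0 .
$$

### 2.3 Queues and the Pitman transform

For continuous $f,g$ with $f-g\to-\infty$ at $-\infty$, set
$$
(f\star g)(z)=g(z)+\sup_{u\le z}\,(f-g)(u).
$$
Products are read from left to right, so
$$
(f\star B_{k+1}\star\dots\star B_l)(z)=\sup_{u\le z}\,f(u)+T(u,k;z,l).
$$
We call a process a Brownian motion if its increments are those of one. The next result is the Brownian version of Burke's theorem, see Harrison and Williams (1990) and O'Connell and Yor (2001).

**Theorem 2.3.** *Let $f,g$ be independent Brownian motions with drifts $\alpha>\beta$, and let $q=f\star g-f$. Then $f\star g$ and $g-q$ have independent increment processes, which are Brownian with drifts $\alpha$ and $\beta$. For each $z$, the variable $q(z)$ is exponential with rate $\alpha-\beta$, and is independent of the increments of these two processes on $(-\infty,z]$.*

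Suppose that $f$ has drift $\alpha>0$ and is independent of $B$. Each new queue length at $z$ depends only on increments to the left of $z$. So by iteration, $(f\star B_1\star\dots\star B_L)(z)-f(z)$ is a sum of $L$ independent exponentials of rate $\alpha$.

We also need the two-line case of the RSK isometry.

**Proposition 2.4** (Dauvergne, Ortmann and Virág (2022), Lemma 4.2). *Let $f'=f\star g$ and $g'=f+g-f'$. For all $u\le z$,*
$$
\max_{u\le v\le z}\,[f(v)-f(u)+g(z)-g(v)]=\max_{u\le v\le z}\,[g'(v)-g'(u)+f'(z)-f'(v)].
$$

In the cited lemma, the supremum defining $\star$ starts at a finite point. If that point is far enough to the left, this has no effect on $[u,z]$.

### 2.4 Notation

We write $\tilde\pi(j)=\pi(j)-j$, and fix
$$
\varepsilon=10^{-5},\qquad\delta=10^{-3}.
$$
Constants $C,c>0$ may change between lines. They are absolute, except that in Sections 7 and 8 they may depend on the fixed parameters $\theta$ and $D$. A quantity is **large** if it exceeds a suitable such constant.

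Both dynamics are stationary, reversible and invariant under translations by $\mathbb Z^2$. In both, different cells evolve independently. Events involving all times and endpoints are analytic sets, and we work on a complete probability space.

## 3 Passage values along the dynamics

The following lemma contains all that we need to know about the time evolution.

**Lemma 3.1.** *Let $\mathcal P$ be a nonempty compact family of paths on fixed levels, contained in a rectangle with sides at most $s$, where $s\ge1$. Let $F_t=\max_{\pi\in\mathcal P}B^t(\pi)$ and $0<\tau\le2$. Then*
$$
\mathbb E\sup_{t\le\tau}(F_t-F_0)^2\le C\tau s.\tag{3.1}
$$
*Moreover, let $I\subset\mathbb R$ be closed, let $a>0$, and set $p=\mathbb P(\operatorname{dist}(F_0,I)\le2a)$. Then*
$$
\mathbb P(F_t\in I\text{ for some }t\le\tau)\le C(1+\tau s/a^2)\sqrt p+Cs^2e^{-ca^2}.\tag{3.2}
$$

*Proof.* We use the forward–backward martingale method of Lyons and Zheng (1988), in the discrete form of Naor, Peres, Schramm and Sheffield (2006).

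Let $\omega_0,\dots,\omega_m$ be a stationary reversible chain with kernel $P$. Let $G\in L^2$, and set $H=PG-G$ and $e=\mathbb E(G(\omega_1)-G(\omega_0))^2$. Both
$$
\mathsf M_k=G(\omega_k)-G(\omega_0)-\sum_{i<k}H(\omega_i),\qquad\mathsf N_k=G(\omega_{m-k})-G(\omega_m)-\sum_{i<k}H(\omega_{m-i})
$$
are martingales in their own filtrations. Their increments, and the variables $H(\omega_k)$, have second moments at most $e$. We have
$$
2(G(\omega_k)-G(\omega_0))=\mathsf M_k-\mathsf N_m+\mathsf N_{m-k}-H(\omega_k)+H(\omega_0),
$$
so Doob's inequality gives $\mathbb E\max_k(G(\omega_k)-G(\omega_0))^2\le Cme$. Apply this at the times $k\tau/m$ and let $m\to\infty$ through powers of two. By right continuity, for $G_t=\varphi(F_t)$ with $\varphi$ Lipschitz,
$$
\mathbb E\sup_{t\le\tau}(G_t-G_0)^2\le C\tau\limsup_{h\to0}h^{-1}\,\mathbb E\big[(G_h-G_0)^2;\,F_0>F_h\big].\tag{3.3}
$$
Reversibility allowed us to restrict to the event $F_0>F_h$.

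Let $o_c$ be the oscillation of $B^0$ on the cell $c$. Let $\Lambda$ be the maximum, over paths in the rectangle, of the sum of $1+o_c^2$ over visited cells. There are at most $C^s$ possible sequences of visited cells, each of length at most $Cs$. The $o_c^2$ are independent and have an exponential moment. A Chernoff bound and a union bound give $\mathbb E\Lambda^2\le Cs^2$.

Let $\pi$ be a maximizer at time $0$ and set $\Delta=B^0(\pi)-B^h(\pi)$, so that $F_0-F_h\le\Delta$. We claim that
$$
\mathbb E[\Delta^2\mid B^0]\le2h\Lambda+h^2\Lambda^2,\qquad\mathbb P(\Delta>a)\le Chs^2e^{-ca^2}+o(h).\tag{3.4}
$$

Under resampling, $\Delta=\sum_c\chi_c(w_c-w_c')$. Here $w_c$ is the time-zero weight of $\pi$ in $c$. Given $B^0$, the $\chi_c$ are independent Bernoulli variables of mean at most $h$, and the $w'_c$ are independent centered Gaussians of variance at most one. This gives the first bound. For the second, two or more cells of the rectangle are resampled with probability $O(h^2)$. If only one is, then $\Delta$ is at most the sum of its old and new oscillations.

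Under the Ornstein–Uhlenbeck dynamics, $\Delta$ is conditionally Gaussian. Its mean is at most $h\Lambda$ in absolute value and its variance is at most $2h\min(\Lambda,s)$. Again (3.4) follows.

Taking $\varphi(x)=x$ in (3.3) proves (3.1). For (3.2), take $\varphi=(1-\operatorname{dist}(\cdot,I)/a)_+$, so that $\mathbb EG_0^2\le p$. On the event $F_0>F_h$,
$$
(G_h-G_0)^2\le a^{-2}\Delta^2\,\mathbf 1(\operatorname{dist}(F_0,I)\le2a)+\mathbf 1(\Delta>a).
$$
By (3.4) and Cauchy–Schwarz, the limit superior in (3.3) is at most $Ca^{-2}s\sqrt p+Cs^2e^{-ca^2}$. The probability in (3.2) is at most $\mathbb E\sup_tG_t^2$, and the result follows. ∎

## 4 Geodesics are regular at all times

We first control the midpoint of one geodesic. We then pass to all scales by chaining, as in Basu, Sidoravicius and Sly (2014).

**Lemma 4.1.** *Let $\ell=l-k\ge2$ and $y-x=\sigma\ell$ with $\sigma\in[1/4,4]$. Set $j=\lfloor(k+l)/2\rfloor$ and $z_0=x+\sigma(j-k)$. For large $K$, with probability at least $1-Ce^{-cK^3}$, every geodesic from $(x,k)$ to $(y,l)$ at every time $t\le2\ell^{-1/3}$ satisfies $|\pi(j)-z_0|\le K\ell^{2/3}$.*

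*Proof.* Let $m_1=j-k$ and $m_2=l-j$, both at least $\ell/3$. For $z=z_0+u\ell^{2/3}\in[x,y]$, concavity gives
$$
2\sqrt{m_1(z-x)}+2\sqrt{m_2(y-z)}\le2\sqrt\sigma\,\ell-cu^2\ell^{1/3}.
$$
Apply the second bound of Theorem 2.2 to each half of the path, with $x_0=\sigma m_i$. We have $\log^{2/3}(1+v)\le1+v$, and $\sqrt v\,|\log v|\le C|v-1|$ for $v\in(0,3]$. Hence the two error terms add up to at most $C\ell^{1/3}(a+1+|u|)$. We take $a$ to be a small multiple of $K^2$.

Let $F_t$ be the largest weight at time $t$ of a path with $|\pi(j)-z_0|\ge K\ell^{2/3}$. If there is no such path we are done. Let $T_t$ be the unrestricted passage value. With $a_1=c_1K^2\ell^{1/3}$ and $c_1$ small, we have shown the first of the bounds
$$
\mathbb P(F_0\ge2\sqrt\sigma\ell-6a_1)\le Ce^{-cK^3},\qquad\mathbb P(T_0\le2\sqrt\sigma\ell-a_1)\le Ce^{-cK^3}.
$$
The second follows from the first part of Theorem 2.2. Now apply (3.2) with $a=a_1$ and $s=4\ell$. Outside an event of probability $Ce^{-cK^3}$, for all $t\le2\ell^{-1/3}$,
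$$
F_t<2\sqrt\sigma\ell-4a_1<2\sqrt\sigma\ell-3a_1<T_t.\qquad∎
$$

Let $\mathcal G(n,K)$ be the set of paths on the levels $-n,\dots,n$ that satisfy $|\tilde\pi(\pm n)|\le Kn^{2/3}$ and are geodesics at some time in $[0,n^{-1/3}]$.

**Proposition 4.2.** *There is a constant $A$ with the following property. Let $K$ be large, let $\rho=Kn^\varepsilon$, and suppose that $\rho^6\le n$. With probability at least $1-Ce^{-cK^3}$, every $\pi\in\mathcal G(n,K)$ satisfies*
$$
|\tilde\pi(j')-\tilde\pi(j)|\le w(s):=AK(n/s)^\varepsilon s^{2/3}\qquad\text{whenever }|j'-j|\le s,\quad\rho^6\le s\le2n.\tag{4.1}
$$
*In particular, $|\tilde\pi(j)|\le CKn^{2/3}$ for all $j$.*

*Proof.* Bisect $[-n,n]$ repeatedly at the rounded midpoint. Intervals of generation $d$ have length within $1$ of $\ell_d=2n2^{-d}$. Let $K_d=K2^{\varepsilon d}$, and let $d_*$ be the last generation with $\ell_d\ge\rho^4$.

For each interval $[k,l]$ of generation $d<d_*$, apply Lemma 4.1 with $K_d$ to all pairs $x,y\in\ell_d^{2/3}\mathbb Z$ that have slope in $[1/4,4]$ and satisfy $|x-k|,|y-l|\le K^2n^{2/3}$. The total failure probability is at most
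$$
\sum_dCK^42^{3d}e^{-cK_d^3}\le Ce^{-cK^3}.
$$
Suppose that none of these events fails. Let $\pi_d$ interpolate $\pi$ linearly between the endpoints of the intervals of generation $d$. We show by induction that
$$
\|\pi_{d+1}-\pi_d\|_\infty\le3K_d\ell_d^{2/3}\qquad\text{for }d<d_*.\tag{4.2}
$$

Assume this for all earlier generations. Summing geometric series shows that $\pi_d$ is within $CKn^{2/3}$ of the diagonal. It also shows that the slopes of $\pi_d$ differ from $1$ by at most
$$
CK_d\ell_d^{-1/3}\le C\rho^{-1/3}\le1/4 .
$$
So if we round both $\pi(k)$ and $\pi(l)$ up to the grid, or both down, we get one of the pairs above. By Lemma 2.1(i), $\pi$ lies between geodesics for these two pairs on $[k,l]$. This gives (4.2).

Since $\pi$ is monotone, it is within $C\rho^4\le Cs^{2/3}$ of $\pi_{d_*}$. Given $s$, choose $d\le d_*$ with $s/2<\ell_d\le s$. By (4.2), $\pi$ is within $CK_d\ell_d^{2/3}$ of $\pi_d$. The bound on the slopes of $\pi_d$ now gives (4.1). ∎

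## 5 Two stationary profiles

This section concerns the environment at time zero. Fix an integer $L\ge1$ and $\lambda\in(0,1/10)$, and write $T(u;z)=T(u,-L;z,0)$. Let $X_0,Y_0$ be Brownian motions with drifts $1-\lambda$ and $1+\lambda$, independent of each other and of $B$. Define
$$
S^1=X_0\star B_{-L+1}\star\dots\star B_0,\qquad S^2=(Y_0\star X_0)\star B_{-L+1}\star\dots\star B_0 .
$$
The next lemma is known, see Fan and Seppäläinen (2020) and Seppäläinen and Sorensen (2023). The isometry gives a short proof.

**Lemma 5.1.** *We have $(S^1,S^2)=(X,Y\star X)$, where $X,Y$ are Brownian motions with drifts $1-\lambda$ and $1+\lambda$ whose increment processes are independent.*

*Proof.* It suffices to add one line $B$. Put $X'=X\star B$, $B'=X+B-X'$ and $Y'=Y\star B'$. By Proposition 2.4,
$$
Y\star X\star B=Y\star B'\star X'=Y'\star X'.
$$
By Theorem 2.3, the increments of $X'$, $B'$ and $Y$ are independent, and $X'$ and $B'$ have drifts $1-\lambda$ and $0$. By the same theorem, $Y'$ is Brownian with drift $1+\lambda$. Its increments are determined by those of $Y$ and $B'$, so they are independent of those of $X'$. ∎

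These profiles control the increments from point sources.

**Lemma 5.2.** *Suppose that $0<6U\le\lambda L$. With probability at least $1-2e^{-c\lambda^3L}$, both*
$$
S^2-T(-L+U;\,\cdot\,)\qquad\text{and}\qquad T(-L-U;\,\cdot\,)-S^1
$$
*are nondecreasing on $[-2U,2U]$.*

*Proof.* Each profile has the form $S(z)=\max_{u\le z}W(u)+T(u;z)$, where $W$ is a Brownian motion with drift $\mu=1\pm\lambda$, independent of $B$.

Suppose that $S^2(-2U)$ has a maximizer $u\ge-L+U$. By Lemma 2.1(ii), so does $S^2(z)$ for every $z\ge-2U$. For $z<z'$ and such a maximizer $u$ at $z$,
$$
S^2(z')-S^2(z)\ge T(u;z')-T(u;z)\ge T(-L+U;z')-T(-L+U;z).
$$
In the same way, the second claim holds if $S^1(2U)$ has a maximizer $u\le-L-U$. We locate the maximizers by the method of Emrah, Janjigian and Seppäläinen (2023), which rests on an identity of Rains.

Fix $u_0<z$ and put $s=z-u_0$. Let $W^0$ be a driftless Brownian motion vanishing at $u_0$. Let $S(\alpha,\beta)$ be the value at $z$ when $W$ is $W^0$ plus drift $\alpha>0$ to the left of $u_0$ and drift $\beta>0$ to the right, with $W(u_0)=0$. Use Girsanov's theorem to change the drift on $[u_0,z]$ to $\alpha$. Then $S-W(z)$ becomes a sum of $L$ independent exponentials of rate $\alpha$, and so
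$$
\mathbb E\,e^{(\alpha-\beta)S(\alpha,\beta)}=(\alpha/\beta)^Le^{(\alpha^2-\beta^2)s/2}.\tag{5.1}
$$
The maximum over $u\le u_0$ is nonincreasing in $\alpha$, and the maximum over $u\ge u_0$ is nondecreasing in $\beta$. Let $\xi=\lambda/4$.

For $S^2$, take $\mu=1+\lambda$, $u_0=-L+U$ and $s=L-3U$. Let $E$ be the event that $S(\mu,\mu)$ has a maximizer in $(-\infty,u_0]$. With $\alpha=\mu-\xi$, on $E$ we have $S(\alpha,\alpha-\xi)=S(\alpha,\alpha+\xi)$. By Cauchy–Schwarz and (5.1),
$$
\mathbb P(E)^2\le\mathbb Ee^{\xi S(\alpha,\alpha-\xi)}\;\mathbb Ee^{-\xi S(\alpha,\alpha+\xi)}=\Big(\frac{\alpha^2}{\alpha^2-\xi^2}\Big)^Le^{-\xi^2s}\le e^{-\xi^2(\lambda L-3U)}.
$$
In the last step we used $\alpha^2-\xi^2\ge(1-\lambda)^{-1}$.

For $S^1$, take $\mu=1-\lambda$, $u_0=-L-U$ and $s=L+3U$. Let $E'$ be the event that there is a maximizer in $[u_0,z]$. With $\beta=\mu+\xi$, on $E'$ we have $S(\beta+\xi,\beta)=S(\beta-\xi,\beta)$. As before,
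$$
\mathbb P(E')^2\le(1-\xi^2/\beta^2)^Le^{\xi^2s}\le e^{-\xi^2(\lambda L-3U)}.\qquad∎
$$

## 6 Branching in a single box

Let $L$ be an integer and $r\ge1$. Set
$$
M=L^{2/3}/r,\qquad\kappa=M^{32\varepsilon},\qquad U=\kappa L^{2/3}.
$$
A path $\pi$ on the levels $-L,\dots,L$ is a **local geodesic** at time $t$ if $\max|\tilde\pi|\le U$, and $\pi$ has the largest weight among paths $\pi'$ with the same endpoints and $\max|\tilde\pi'|\le\kappa U$.

Let $\mathcal X$ be the set of values $\pi(0)$ over all local geodesics at times $t\le\tau$. Fix any partition of $\mathbb R$ into intervals of length $r$. Let $Z$ be the number of pairs of adjacent intervals that both meet $\mathcal X$. For large $M$ we always have $Z\le3\kappa M$.

**Proposition 6.1.** *If $M$ is large and $\tau\le M^{-9}L^{-1/3}$, then*
$$
\mathbb EZ\le M^{-1/2+7\delta}\qquad\text{and}\qquad\mathbb P(Z>M^{1/2+4\delta})\le M^{-4}.
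$$

*Proof.* Set
$$
\lambda=M^\delta L^{-1/3},\qquad\eta=M^{-1/2}\sqrt r,\qquad h=3M^\delta\sqrt r .
$$
Note that $L\ge M^{3/2}$ and $\lambda h=3M^{2\delta-1/2}$. In this proof, an interval always means the closure of an interval of the partition contained in $[-2U,2U]$. There are at most $4\kappa M$ of these. We will discard four events, of total probability at most $CM^{-5}$.

**Step 1: Removing the endpoints.** Apply Proposition 4.2 with $(n,K)=(L,\kappa)$. Outside an event of probability $Ce^{-c\kappa^3}$, all paths in $\mathcal G(L,\kappa)$ satisfy $\max|\tilde\pi|\le\kappa U$. Then every local geodesic is a true geodesic.

For $|z|\le2U$, define
$$
g_t^\pm(z)=T^t(-L\pm U,-L;z,0)+T^t(z,0;L\pm U,L).
$$
Let $\pi$ be a local geodesic at time $t$. Then $x=\pi(0)$ maximizes the analogous function $g$ formed from the endpoints of $\pi$. By Lemma 2.1(ii), both $g-g_t^-$ and $g_t^+-g$ are nondecreasing. Therefore
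$$
g_t^-(x)\ge g_t^-(z)\ \text{ for }z\ge x,\qquad g_t^+(x)\ge g_t^+(z)\ \text{ for }z\le x.\tag{6.1}
$$

**Step 2: Removing the dynamics.** Lemma 3.1 applies to $\max_Ig_t^\pm$ for each interval $I$. By (3.1) and a union bound, none of these maxima moves by more than $\eta/2$ before time $\tau$, except with probability
$$
C\kappa M\cdot\tau L/\eta^2=C\kappa M^3\tau L^{1/3}\le M^{-5}.
$$
Given a pair of functions $(f^-,f^+)$, call $I$ **marked** if
$$
\max_If^-\ge\max_{I'}f^--\eta\ \text{ for all }I'\text{ right of }I,\qquad\max_If^+\ge\max_{I'}f^+-\eta\ \text{ for all }I'\text{ left of }I .
$$
By (6.1), every interval that meets $\mathcal X$ is marked for $(g_0^-,g_0^+)$.

**Step 3: Passing to stationary profiles.** Take $S^1,S^2,X,Y$ from Section 5. Let $\hat S^1,\hat S^2,\hat X,\hat Y$ be the same objects for the rotated environment $\hat B_j(z)=-B_{1-j}(-z)$, with independent boundary data. They use the lines $1,\dots,L$, so they are independent of the first four. Define
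$$
f^+(z)=S^2(z)+\hat S^1(-z),\qquad f^-(z)=S^1(z)+\hat S^2(-z).
$$
These are Brownian motions with variance $2$ and drifts $\pm2\lambda$. By Lemma 5.2, outside an event of probability $4e^{-cM^{3\delta}}$, both $f^+-g_0^+$ and $g_0^--f^-$ are nondecreasing on $[-2U,2U]$. An interval marked for $(g_0^-,g_0^+)$ is then marked for $(f^-,f^+)$.

Let $[a,b]$ be a union of two adjacent intervals. Let $O$ be the sum of the oscillations of $X(z)-z$ and $Y(z)-z$ on $[a,b]$, and of $\hat X(z)-z$ and $\hat Y(z)-z$ on $[-b,-a]$. Since $\lambda\sqrt r\le1$, we have $O\le h/3$ for all such $[a,b]$ outside an event of probability $C\kappa Me^{-cM^{2\delta}}$. This is the last event we discard.

Recall that $S^2-S^1$ is the running maximum of $Y-X$. It follows that $f^+$ and $f^-$ oscillate by at most $2O$ on $[a,b]$.

**Step 4: Three independent events.** Suppose that $[a,b]=I\cup I'$, with $I$ on the left, and that both intervals meet $\mathcal X$. Both are marked, and $2O+\eta\le h$. Hence the following two events occur:
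$$
E_a^{\rm left}:\ \sup_{[a-\lambda^{-2},\,a]}f^+\le f^+(a)+h,\qquad\qquad E_b^{\rm right}:\ \sup_{[b,\,b+\lambda^{-2}]}f^-\le f^-(b)+h .
$$
Let $q=S^2-Y$ and $\hat q=\hat S^2-\hat Y$. If $q(a)>h$ and $\hat q(-b)>h$, then the two running maxima do not move, so $f^+-f^-$ is constant on $[a,b]$. In that case the two markings force the maxima of $f^-$ on $I$ and $I'$ to be within $\eta$. So a third event occurs:
$$
E^{\rm mid}:\quad q(a)\le h,\quad\text{or}\quad\hat q(-b)\le h,\quad\text{or}\quad\big|\max_If^--\max_{I'}f^-\big|\le\eta .
$$

By Theorem 2.3 and the independence of Brownian increments, the following three collections are independent:

- the increments of $S^2$ on $(-\infty,a]$;
- the variable $q(a)$ and the increments of $X,Y$ on $[a,b]$;
- the increments of $S^1=X$ on $[b,\infty)$.

The same holds for the rotated objects, with $[-b,-a]$ in place of $[a,b]$. The event $E_a^{\rm left}$ depends on the first collection and the rotated third. The event $E_b^{\rm right}$ depends on the third and the rotated first. The event $E^{\rm mid}$ depends on the two middle collections. Thus the three events are independent.

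For $d\le\lambda^{-2}$, the maximum over $[0,d]$ of a variance $2$ Brownian motion started at $0$ with drift $\pm2\lambda$ has density at most $C/\sqrt d$. So each outer event has probability at most $C\lambda h$. The variables $q(a)$ and $\hat q(-b)$ are exponential with rate $2\lambda$. The two maxima in $E^{\rm mid}$, measured from the common endpoint of $I$ and $I'$, are independent and have densities at most $C/\sqrt r$. Hence
$$
\mathbb P(E^{\rm mid})\le4\lambda h+C\eta/\sqrt r\le C\lambda h .
$$
Summing over pairs, and including the discarded events, we get
$$
\mathbb EZ\le C\kappa M(\lambda h)^3+C\kappa M\cdot M^{-5}\le M^{-1/2+7\delta}.
$$

**Step 5: The tail.** Off the discarded events, $Z$ is at most the number $Z'$ of right endpoints $b$ of intervals for which $E_b^{\rm right}$ holds. Let $p(d)=Ch/\sqrt{\min(d,\lambda^{-2})}$. By independence of increments, the probability that $E_b^{\rm right}$ holds at all of $b_1<\dots<b_k$ is at most $p(\infty)\prod_{i<k}p(b_{i+1}-b_i)$. Also,
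$$
4\kappa M\,p(\infty)+\sum_{1\le m\le4\kappa M}p(mr)\le C\kappa M^{1/2+2\delta}\le M^{1/2+3\delta}.
$$
Therefore $\mathbb E\binom{Z'}k\le M^{k(1/2+3\delta)}$, and Markov's inequality gives $\mathbb P(Z'>M^{1/2+4\delta})\le(kM^{-\delta})^k$. Taking $k=6/\delta$ finishes the proof. ∎

## 7 From one scale to the next

Fix $\theta\in(0,1)$. Let $K$ be large with $K\le n^{\varepsilon/60}$, and write $\mathcal G=\mathcal G(n,K)$. Let $\Omega$ be the event in Proposition 4.2. On $\Omega$, the bound (4.1) holds for all $s\in[n^{12\varepsilon},2n]$.

Let $\mathcal J=\{j\in\mathbb Z:|j|\le(1-\theta/2)n\}$. For $r\in\{1,2,4,\dots\}$, an interval $[ir,(i+1)r)$ is **used** at level $j$ if it contains $\pi(j)$ for some $\pi\in\mathcal G$. Let $N_j(r)$ be the number of used intervals, and let $P_j(r)$ be the number of adjacent pairs of used intervals. Write $N(r)$ and $P(r)$ for the sums over $j\in\mathcal J$. Then
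$$
N(2r)\le N(r)\le N(2r)+P(r).\tag{7.1}
$$

**Proposition 7.1.** *Suppose that $R=n^{2/3}/r\ge K^{20/\varepsilon}$. Then*
$$
\mathbb P\big(\Omega\cap\{P(r)>R^{-1/250}N(2r)\}\big)\le Ce^{-R^\varepsilon/2}.
$$

*Proof.* Let $L=\lceil(R^{1/20}r)^{3/2}\rceil$, and define $M$ and $\kappa$ as in Section 6. Then $R^{1/20}\le M\le2R^{1/20}$, and consequently
$$
K\le M^\varepsilon,\qquad L\ge n^{1/20},\qquad cM^{57/2}\le n/L\le M^{57/2}.
$$
In particular $n^{-1/3}\le M^{-9}L^{-1/3}$, so Proposition 6.1 applies with $\tau=n^{-1/3}$. We also have $w(s)\le\kappa s^{2/3}/2$ for all $s\ge L$.

Let $v=\lceil L^{2/3}\rceil$. Let $Z_{j,i}$ be the count of Section 6 for the box translated by $(j+iv,j)$, using the intervals above. Define
$$
\mathcal A_j=\{i\in\mathbb Z:\ |\tilde\pi(j)-iv|\le v\text{ for some }\pi\in\mathcal G\}.
$$
Suppose that $\pi,\pi'\in\mathcal G$ use adjacent intervals at a level $j\in\mathcal J$. Choose $i$ with $|\tilde\pi(j)-iv|\le v$. On $\Omega$, the restrictions of both paths to $[j-L,j+L]$ are local geodesics for the box $(j,i)$. Therefore
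$$
P(r)\le\sum_{j\in\mathcal J}\sum_{i\in\mathcal A_j}Z_{j,i}.\tag{7.2}
$$

The sets $\mathcal A_j$ depend on the whole environment, so we need a bound that is uniform over their location. Let $\zeta_{j,i}\in[0,H]$ be a function of $Z_{j,i}$ with $\mathbb E\zeta_{j,i}\le\mu$, and let $Q\le2M^2$ be a positive integer. We claim that on $\Omega$, outside an event of probability $Ce^{-\kappa/2}$,
$$
\sum_{j\in\mathcal J}\sum_{i\in\mathcal A_j}\zeta_{j,i}\le C\kappa^4\big(Q^{2/3}\mu+H/Q\big)N(2r).\tag{7.3}
$$

Cover $\mathcal J$ by blocks $J\subset\mathcal J$ of $QL$ consecutive levels, with each level in at most two blocks. Divide the indices $i$ into groups $G$ of $\lceil Q^{2/3}\rceil$ consecutive integers. Fix $J$ and $G$, and sort the pairs in $J\times G$ by the residues of $j$ modulo $2L$ and of $i$ modulo $\lceil3\kappa^2\rceil$. There are $m=2L\lceil3\kappa^2\rceil$ classes, each with at most $2Q^{5/3}$ members.

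Within a class, the $\zeta_{j,i}$ depend on disjoint sets of cells, so they are independent. Each satisfies $\mathbb Ee^{\zeta_{j,i}/H}\le e^{2\mu/H}$. Jensen's inequality over the classes gives
$$
\mathbb E\exp\Big(\frac1{mH}\sum_{J\times G}\zeta_{j,i}\Big)\le\exp\big(4Q^{5/3}\mu/H\big).
$$
So with probability at least $1-e^{-\kappa}$,
$$
\sum_{J\times G}\zeta_{j,i}\le m\big(4Q^{5/3}\mu+\kappa H\big).\tag{7.4}
$$
On $\Omega$, every $i\in\mathcal A_j$ satisfies $|iv|\le CKn^{2/3}$. Hence only a deterministic set of at most $M^{50}$ pairs $(J,G)$ is relevant. Outside an event of probability $Ce^{-\kappa/2}$, the bound (7.4) holds for all of them.

In each block $J$, choose $j_0$ to minimize $N_j(2r)$. By (4.1), each $\tilde\pi$ varies by at most $\kappa(QL)^{2/3}$ on $J$. So $\bigcup_{j\in J}\mathcal A_j$ is covered by $C\kappa N_{j_0}(2r)$ groups. Now sum (7.4) over these groups, use $QL\,N_{j_0}(2r)\le\sum_{j\in J}N_j(2r)$, and sum over blocks. This proves (7.3).

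We apply (7.3) twice, using Proposition 6.1. For $\zeta=Z\,\mathbf 1(Z\le M^{1/2+4\delta})$, take
$$
H=M^{1/2+4\delta},\qquad\mu=M^{-1/2+7\delta},\qquad Q=\lceil M^{3/5}\rceil .
$$
For $\zeta=Z\,\mathbf 1(Z>M^{1/2+4\delta})$, take
$$
H=3\kappa M,\qquad\mu=3\kappa M^{-3},\qquad Q=\lceil M^2\rceil .
$$
By (7.2), we get
$$
P(r)\le C\kappa^4M^{-1/10+7\delta}N(2r)\le M^{-0.09}N(2r)\le R^{-1/250}N(2r).
$$
Since $\kappa\ge R^\varepsilon$, the failure probability is as claimed. ∎

## 8 Counting cells

We first treat endpoints on two fixed levels.

**Theorem 8.1.** *Fix $\theta\in(0,1)$, and let $K$ be large with $K\le n^{\varepsilon/60}$. With probability at least $1-Ce^{-cK^3}$, the paths in $\mathcal G(n,K)$ visit at most $K^{2+20/\varepsilon}n$ cells on the lines $|j|\le(1-\theta)n$.*

*Proof.* Let $r_0$ be the largest power of two with $n^{2/3}/r_0\ge K^{20/\varepsilon}$, so that $r_0\ge n^{1/3}/2$. By Propositions 4.2 and 7.1, with probability at least $1-Ce^{-cK^3}$, the event $\Omega$ holds and
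$$
P(r)\le(r/n^{2/3})^{1/250}N(2r)\qquad\text{for all }r\le r_0 .
$$
On $\Omega$ we have $N(2r_0)\le CK^{1+20/\varepsilon}n$. Iterating (7.1) gives
$$
N(1)\le N(2r_0)\prod_{r\le r_0}\big(1+(r/n^{2/3})^{1/250}\big)\le CK^{1+20/\varepsilon}n .
$$

This counts the cells in which paths change lines. We must also count the cells that they cross horizontally. Let $\ell=\lceil n^{12\varepsilon}\rceil$. Since $w(\ell)\le\ell$, every path in $\mathcal G$ advances by at most $2\ell$ over $\ell$ levels.

Choose a residue class modulo $\ell$ such that the sum of $N_{j_0}(1)$ over $j_0\in\mathcal J$ in this class is at most $N(1)/\ell$. The corresponding blocks $(j_0,j_0+\ell]$ that lie in $\mathcal J$ cover the lines $|j|\le(1-\theta)n$. For each block, and each unit interval used at level $j_0$, select one path of $\mathcal G$ that uses it. Within their blocks, the selected paths visit at most $4\ell\cdot N(1)/\ell=4N(1)$ cells in total.

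Now take any $\pi\in\mathcal G$ and any line $j$ in a block. Let $\pi'$ be the selected path with $\lfloor\pi'(j_0)\rfloor=\lfloor\pi(j_0)\rfloor$. The two paths stay within $2\ell+1$ of each other throughout the block. If their integer parts agree at the levels $j-1$ and $j$, then they visit the same cells on line $j$.

Otherwise they use different unit intervals at some level $j'\in\{j-1,j\}$. Let $r_1$ be the power of two in $[4\ell,8\ell)$, and let $r\le r_1$ be the largest scale at which they use different intervals at level $j'$. These two intervals are adjacent. Indeed, if $r<r_1$ they are the halves of one interval, and if $r=r_1$ the paths are less than $r$ apart. So they form a pair counted by $P(r)$, and every cell that $\pi$ visits on line $j$ is within $C\ell$ of this pair.

The total number of visited cells is therefore at most
$$
4N(1)+C\ell\sum_{r\le r_1}P(r)\le\Big(4+C\ell\,(\ell/n^{2/3})^{1/250}\Big)N(1)\le5N(1).\qquad∎
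$$

*Proof of Theorem 1.2.* Let $K$ be large with $K\le n^{\varepsilon/200}$. Set $n_1=\lceil Dn\rceil$ and $x_1=\lceil K^2n_1^{2/3}\rceil$. Consider the geodesics from $(-n_1\pm x_1,-n_1)$ to $(n_1\pm x_1,n_1)$ at all times $t\le n^{-1/3}$. Apply Proposition 4.2, translated, on a bounded number of time intervals. With probability at least $1-Ce^{-cK^3}$, all of these geodesics satisfy $|\tilde\pi\mp x_1|\le CKn_1^{2/3}$.

They then pass on either side of $\mathcal R_n^-\cup\mathcal R_n^+$. By Lemma 2.1(i), every geodesic from $\mathcal R_n^-$ to $\mathcal R_n^+$ lies between two of them, so it satisfies $|\tilde\pi|\le2x_1$. Put $n_2=\lfloor(1/2+1/D)n\rfloor\le n$. The restriction of such a geodesic to $[-n_2,n_2]$ belongs to $\mathcal G(n_2,K^3)$.

Choose $\theta=\theta(D)$ so that $(1-\theta)n_2\ge n/2$ for large $n$. With $C_0=7+60/\varepsilon$, Theorem 8.1 gives
$$
\mathbb P(|\mathcal H_n|\ge K^{C_0}n)\le Ce^{-cK^3}.
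$$
Take $K=\min(\alpha^{1/C_0},n^{\varepsilon/200})$. We always have $|\mathcal H_n|\le Cn^2$, so we may assume that $\alpha\le Cn$. Then $K\ge c\alpha^{1/C_0}$, and the theorem follows with $\gamma=3/C_0$. If this $K$ is not large, then $\alpha$ is bounded, and we increase $C$. ∎

Theorem 1.1 follows by taking $D=2$.

*Proof of Corollary 1.3.* Let $p$ be the probability in question for $t=n^{-1/3}$. Translate the picture by $(i,j)\in\mathbb Z^2$ with $|j|\le n/4$ and $|i-j|\le n^{2/3}$. The translated endpoints lie in the regions $\mathcal R_n^\pm$ with parameter $D+2$. So each of the corresponding cells, of which there are at least $cn^{5/3}$, lies in that hitset with probability at least $p$. By Theorem 1.2, $cn^{5/3}p\le Cn$. For general $t$, use stationarity and a union bound over $\lceil tn^{1/3}\rceil$ time intervals. ∎

## 9 Open questions

Our exponents lose a great deal in the passage from one box to many. It is not clear to us which mechanism produces an unusually large trace most cheaply.

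**Problem 9.1.** Find the optimal exponent $\gamma$ in Theorem 1.2, both for one pair of endpoints and for the regions $\mathcal R_n^\pm$.

Theorem 1.2 shows that $|\mathcal H_n|/n$ is tight. The summability in (1.1) suggests that its value is decided at macroscopic scales.

**Conjecture 9.2.** The sequence $|\mathcal H_n|/n$ converges in law to a nonconstant random variable.

## References

Balázs, M., Busani, O. and Seppäläinen, T. (2020). Non-existence of bi-infinite geodesics in the exponential corner growth model. *Forum Math. Sigma* 8.

Basu, R., Hoffman, C. and Sly, A. (2022). Nonexistence of bigeodesics in planar exponential last passage percolation. *Comm. Math. Phys.* 389.

Basu, R., Sidoravicius, V. and Sly, A. (2014). Last passage percolation with a defect line and the solution of the slow bond problem. arXiv:1408.3464.

Bhatia, M. (2025). Geodesic switches and exceptional times in dynamical Brownian last passage percolation. Preprint.

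Bhatia, M. (2026). Geodesic traces in dynamical Brownian last passage percolation. arXiv:2609.35103.

Chatterjee, S. (2014). *Superconcentration and Related Topics*. Springer.

Dauvergne, D., Ortmann, J. and Virág, B. (2022). The directed landscape. *Acta Math.* 229.

Dauvergne, D. and Virág, B. (2021). Bulk properties of the Airy line ensemble. *Ann. Probab.* 49.

Emrah, E., Janjigian, C. and Seppäläinen, T. (2023). Optimal-order exit point bounds in exponential last-passage percolation via the coupling technique. *Probab. Math. Phys.* 4.

Fan, W.-T. and Seppäläinen, T. (2020). Joint distribution of Busemann functions in the exactly solvable corner growth model. *Probab. Math. Phys.* 1.

Ganguly, S. and Hammond, A. (2024). Stability and chaos in dynamical last passage percolation. *Commun. Amer. Math. Soc.* 4.

Harrison, J. M. and Williams, R. J. (1990). On the quasireversibility of a multiclass Brownian service station. *Ann. Probab.* 18.

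Ledoux, M. and Rider, B. (2010). Small deviations for beta ensembles. *Electron. J. Probab.* 15.

Lyons, T. and Zheng, W. (1988). A crossing estimate for the canonical process on a Dirichlet space and a tightness result. *Astérisque* 157–158.

Naor, A., Peres, Y., Schramm, O. and Sheffield, S. (2006). Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces. *Duke Math. J.* 134.

O'Connell, N. and Yor, M. (2001). Brownian analogues of Burke's theorem. *Stochastic Process. Appl.* 96.

Seppäläinen, T. and Sorensen, E. (2023). Global structure of semi-infinite geodesics and competition interfaces in Brownian last-passage percolation. *Probab. Math. Phys.* 4.
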